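\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\scshape}{\thesection.}{0.7em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\Cf}{\mathbf{C}^\flat}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\RG}{\mathrm{R}\Gamma}
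\DeclareMathOperator{\Spf}{Spf}

\title{\large\bfseries An elementary comparison of the moduli stacks of\\
Lubin--Tate and cyclotomic $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pham's theorem that the moduli stack of Lubin--Tate
$(\varphi,\Gamma)$-modules is isomorphic to the Emerton--Gee stack. It rests on
one contraction estimate for Frobenius and on finite Galois descent, and it
treats all coefficient rings at once. The same estimate identifies the two Herr
complexes.
\end{abstract}

\section{Introduction}

Let $K/F/\Qp$ be finite extensions. Representations of $G_K$ on finite
$\cO_F$-modules can be described by \'etale $(\varphi,\Gamma)$-modules in two
ways: through the cyclotomic tower \cite{Fon90}, or through a Lubin--Tate tower
of $F$ \cite{KR09}. Both kinds of module make sense in families. Those of rank
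$d$ form the stack $\X^{\EG}_{K,d}$ of Emerton--Gee \cite{EG23} in the first
case, and the stack $\X^{\LT}_{K,d}$ of Pham \cite{Pha23} in the second. We
regard both over $\Spf\cO$, where $\cO$ is the ring of integers of a finite
extension of $F$. A family of $(\varphi,\Gamma)$-modules need not come from a
family of Galois representations, so the classical equivalences do not compare
the two stacks.

This note gives a new proof of the main theorem of \cite{Pha23} (Theorem 1.2
there).

\begin{thm}[Corollary \ref{stacks}]\label{main}
The stacks $\X^{\LT}_{K,d}$ and $\X^{\EG}_{K,d}$ are isomorphic over $\Spf\cO$.
\end{thm}

The proof in \cite{Pha23} has three steps. First, $\X^{\LT}_{K,d}$ is shown to
be limit preserving, by means of stacks of $\varphi$-modules, a reduction to
``basic'' fields, and $T$-quasi-linear endomorphisms. This reduces the problem
to coefficient rings $A$ of finite type. Second, for such $A$, one passes to
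$(\varphi,G_K)$-modules over Witt vectors of $\Cf$, using
\cite[Prop.~2.7.8]{EG23} and its analogue for ramified Witt vectors. That
proposition depends on flatness theorems for completed tensor products, almost
Galois descent, and Frobenius descent \cite[Chap.~2]{EG23}. Third, a short
argument with idempotents relates the $p$-power and $q$-power Frobenii. Min's
comparison of $\X^{\EG}_{K,d}$ with Laurent $F$-crystals \cite{Min23} likewise
begins with coefficients of finite type and then uses limit preservation.

We keep the third step, remove the first, and replace the second by a direct
proof of the following statement, which has no finiteness hypothesis.

\begin{thm}[Theorem \ref{descent}]\label{descent intro}
Let $A$ be any $\cO$-algebra in which $p$ is nilpotent. Extension of scalars is
an equivalence from finite projective \'etale $(\varphi_q,\Gamma_K)$-modules
over $\bA_{K,A}$ to finite projective \'etale $(\varphi_q,G_K)$-modules over
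$S=W_{\cO_F}(\Cf)\widehat\otimes_{\cO_F}A$.
\end{thm}

The point is to descend the Frobenius before the Galois action. The finite
Galois extensions of $\bA_{K,A}$ coming from the field of norms have dense union
in $S$. Nearby Frobenius matrices define isomorphic $\varphi_q$-modules, so
every \'etale $\varphi_q$-module over $S$ is defined over one of these
extensions. Generators of such a model are isolated solutions of a Frobenius
equation, so they are fixed by an open subgroup of $\ker(G_K\to\Gamma_K)$. What
is left is ordinary Galois descent. The only input from $p$-adic Hodge theory in
Theorems \ref{main} and \ref{descent intro} is the classical field of norms,
without coefficients. No result of \cite{EG23} or \cite{Pha23} is used in their
proofs.

The other results stated in the introduction of \cite{Pha23} then follow from
their cyclotomic counterparts in \cite{EG23}. In particular, limit preservation
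becomes a consequence of the comparison.

\begin{cor}[Corollary \ref{geometry}]
The stack $\X^{\LT}_{K,d}$ is limit preserving and Ind-algebraic, and its
diagonal is affine and finitely presented. It is moreover a Noetherian formal
algebraic stack, with the same reduced substack as $\X^{\EG}_{K,d}$.
\end{cor}

For Herr complexes, \cite{Pha23} compares cohomology groups by identifying them
with Yoneda extension groups. We compare the complexes themselves.

\begin{thm}[Theorem \ref{herr} and Corollary \ref{perfect}]
Let $A$ be as in Theorem \ref{descent intro}. Modules which correspond under
Theorem \ref{main} have isomorphic Herr complexes in the derived category of
$A$. If $A$ is of finite type, the Lubin--Tate Herr complex is therefore perfect
and compatible with finite type base change.
\end{thm}

Several of the tools are borrowed. The rigidity of Frobenius matrices appears in
\cite[Prop.~2.2]{PR09} and \cite[\S5.2]{EG21}. The reduction from projective to
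free $\varphi$-modules is from \cite[\S1.5]{KL15} and \cite[\S5.2]{EG21}, and is
combined with approximation in the descent arguments of \cite[Chap.~2]{EG23} and
\cite[\S3]{Por22}. The use of $\Cf$ as a bridge, and Lemma \ref{idempotents},
are Pham's. Subsection \ref{herr section} adapts to families the usual
Hochschild--Serre computation of Galois cohomology (cf.\ \cite{Her98,KV22}). Our
contribution is to apply the approximation to the uncompleted separable tower,
and to observe that the Galois action then becomes discrete.

\section{Generalities on the coefficient rings}\label{generalities}

\subsection{Setup}
Let $\mathbf{C}$ be the completion of an algebraic closure of $K$, with tilt
$\Cf$. Let $k$ be the residue field of $F$, of order $q=p^f$. Fix a uniformizer
$\pi$ of $F$ and a Lubin--Tate formal group for $\pi$, and let $K_\infty$ be
obtained by adjoining its torsion points to $K$. Write $\Delta_K$ for the
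torsion subgroup of $\widetilde\Gamma_K=\mathrm{Gal}(K_\infty/K)$, and put
\[
\Gamma_K=\widetilde\Gamma_K/\Delta_K\cong\Zp^{\,n},\qquad n=[F:\Qp],\qquad
H=\ker(G_K\to\Gamma_K).
\]
The letter $U$ always denotes an open normal subgroup of $H$.

The cyclotomic theory for $K$ is the special case in which $F$ is replaced by
$\Qp$ and the formal group by $\widehat{\mathbf{G}}_m$. We mark it with a
superscript $\EG$. Everything in Sections \ref{generalities} and
\ref{descent section} applies to it as well.

\subsection{Rings}
Put $\tA=W(\Cf)\otimes_{W(k)}\cO_F$ and
$\tA^+=W(\cO_{\Cf})\otimes_{W(k)}\cO_F$. These rings carry the weak topology
and commuting continuous actions of $\varphi_q$ and $G_K$. If
$x\equiv y\bmod\pi^i$ with $i\geq1$, then $x^q\equiv y^q\bmod\pi^{i+1}$. Hence
for $y\in\tA$ with reduction $\bar y\in\Cf$, and $a\geq 1$,
\begin{equation}\label{teich}
y^{q^a}\equiv[\bar y^{\,q^a}]\pmod{\pi^a}.
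\end{equation}

Let $\bA_F'\subset\tA$ be the usual copy of the $\pi$-adic completion of
$\cO_F((T))$ attached to the formal group. Let $\bA^{\sep}$ be the union of its
finite unramified extensions in $\tA$. We do \emph{not} complete this ring. It
is stable under $\varphi_q$ and $G_K$. Put
\[
\bA_K'=(\bA^{\sep})^{G_{K_\infty}},\qquad \bA_K=(\bA^{\sep})^H,\qquad
\bA_U=(\bA^{\sep})^U.
\]
We use the following classical facts; see \cite{Win83}, \cite[\S1]{KR09} and
\cite{Sch17}.
\begin{itemize}
\item[(N1)] The residue field $\mathbf{E}^{\sep}$ of $\bA^{\sep}$ is dense in
$\Cf$.
\item[(N2)] $\bA_K$ is a complete discrete valuation ring with uniformizer
$\pi$, and $\bA^{\sep}/\bA_K$ is unramified and Galois with group $H$.
\item[(N3)] $\bA_K/\pi$ is a local field. If $l$ is its residue field and
$T_K\in\bA_K$ lifts a uniformizer, then summation of series in the weak topology
identifies the $\pi$-adic completion of $W_{\cO_F}(l)((T_K))$ with $\bA_K$.
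Here $W_{\cO_F}(l)=W(l)\otimes_{W(k)}\cO_F$.
\end{itemize}
These are usually stated for $\bA_K'$ and $G_{K_\infty}$. To pass to $\bA_K$ and
$H$, note that $G_K$ acts faithfully on $\Cf$, hence on $\mathbf{E}^{\sep}$ by
(N1). So the finite group $\Delta_K$ acts faithfully on $\bA_K'/\pi$, and
$\bA_K'/\bA_K$ is unramified with group $\Delta_K$ by Artin's theorem.

\subsection{Coefficients}
Let $A$ be any $\cO$-algebra in which $p$ is nilpotent. Choose $a\geq1$ with
$\pi^aA=0$, and put $\Lambda=\cO_F/\pi^a$. For a pseudo-uniformizer $u$ of
$\Cf$, define
\begin{gather*}
R=\bA_{K,A}=(W_{\cO_F}(l)\otimes_{\cO_F}A)((T_K)),\\
S^+=\varprojlim_\nu\,(\tA^+\otimes_{\cO_F}A)/[u]^\nu,\qquad S=S^+[1/[u]].
\end{gather*}
We give $R$ its Laurent series topology, and $S$ the topology defined by the
subgroups $[u]^\nu S^+$. Neither $S^+$ nor $S$ depends on $u$. The operators
$\varphi_q$ and $g\in G_K$ extend to $R$ and $S$ by $A$-linearity and
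continuity. The action map $G_K\times S\to S$ is continuous, because $G_K$
preserves each $[u]^\nu S^+$ and acts with open stabilizers on the quotient.

We take $u=\overline T_K^{\,q^a}$. By \eqref{teich}, the element
\[
t:=T_K^{q^a}=[u]\in\tA/\pi^a
\]
lies in $\bA_K/\pi^a$ and satisfies $\varphi_q(t)=t^q$. By (N3) and (N2), each
$\bA_U/\pi^a$ is finite free over $\Lambda((t))$. Put
\[
R_U=\bA_U\otimes_{\bA_K}R=(\bA_U/\pi^a)\otimes_{\Lambda((t))}A((t)),\qquad
R^{\sep}=\varinjlim_UR_U.
\]
By (N2), $R_U$ is a finite free Galois extension of $R=R_H$ with group $H/U$. In
particular, $R^{\sep}$ is faithfully flat over $R$, and $(R^{\sep})^H=R$. We
topologize $R_U$ as a finite free $A((t))$-module; for $U=H$ this is the given
topology on $R$. The second formula for $R_U$ gives compatible continuous maps
$R_U\to S$. The resulting map $R^{\sep}\to S$ commutes with $\varphi_q$ and
$G_K$, since $\bA_K\otimes_{\cO_F}A$ has dense image in $R$.

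\begin{lem}\label{rings}
\begin{enumerate}
\item[\emph{(1)}] $S^+$ is $t$-torsion free and $t$-adically complete.
\item[\emph{(2)}] Each map $R_U\to S$ is a homeomorphism onto a closed subring.
\item[\emph{(3)}] $R^{\sep}$ is dense in $S$.
\item[\emph{(4)}] A proper ideal of $R^{\sep}$ generates a proper ideal of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift a $k$-basis of $\cO_{\Cf}/u$ to a family $(b_i)_{i\in I}$ in
$\tA^+/\pi^a$, and let $V$ be the free $\Lambda$-module on the $b_i$. The map
$V[[t]]\to\tA^+/\pi^a$ is bijective modulo $\pi$ and has $\Lambda$-flat target,
so it is bijective. Therefore
\[
S^+=(V\otimes_\Lambda A)[[t]],\qquad S=(V\otimes_\Lambda A)((t)).
\]

(2) Taking the coefficient of $b_i$ gives a $\Lambda((t))$-linear map
$\beta_i\colon\tA/\pi^a\to\Lambda((t))$, and a compatible continuous
$A((t))$-linear map $\beta_i\colon S\to A((t))$. Let $y_1,\dots,y_r$ be a basis
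of $\bA_U/\pi^a$ over $\Lambda((t))$. As $\bA_U/\pi$ is a subfield of $\Cf$, the
matrix $(\beta_i(y_j))$ has rank $r$ modulo $\pi$. So one of its $r\times r$
minors is a unit in the local ring $\Lambda((t))$. The corresponding $\beta_i$
define a continuous map $S\to A((t))^r$ whose composite with $R_U\to S$ is an
isomorphism of finite free $A((t))$-modules. Thus $R_U\to S$ has a continuous
left inverse. Since $S$ is Hausdorff, (2) follows.

(3) The map $(x_i)\mapsto\sum_{i=0}^{a-1}\pi^i[x_i^{q^a}]$ is a continuous
surjection $(\Cf)^a\to\tA/\pi^a$. By \eqref{teich}, it sends the dense subset
$(\mathbf{E}^{\sep})^a$ into the image of $\bA^{\sep}$. So this image is dense
in $\tA/\pi^a$. The $A$-span of the image of $\tA/\pi^a$ is dense in $S$ by
construction.

(4) Suppose that $\sum x_is_i=1$ with $x_i\in R^{\sep}$ and $s_i\in S$. By (3)
there are $s_i'\in R^{\sep}$ with $z:=1-\sum x_is_i'\in tS^+$. The element $z$
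lies in some $R_U$, and $\sum_\nu z^\nu$ converges in $R_U$ by (2). Hence
$\sum x_is_i'$ is a unit of $R^{\sep}$.
\end{proof}

\subsection{The moduli stacks}
\begin{defn}
An \emph{\'etale $\varphi_q$-module} over $R$, $R^{\sep}$ or $S$ is a finite
projective module $M$ with a semilinear endomorphism $\varphi_q$ inducing an
isomorphism $\varphi_q^*M\to M$. An \emph{\'etale
$(\varphi_q,\Gamma_K)$-module} over $R$ has in addition a continuous semilinear
action of $\Gamma_K$ commuting with $\varphi_q$. \'Etale
$(\varphi_q,G_K)$-modules over $S$ are defined in the same way.
\end{defn}

Here a finite projective module is topologized as a direct summand of a finite
free module. By a \emph{dual basis} of $M$ we mean finitely many $m_i\in M$ and
linear forms $\lambda_i$ with $x=\sum\lambda_i(x)m_i$ for all $x$. The formula
$gx=\sum g(\lambda_i(x))\,gm_i$ shows that a semilinear action is continuous as
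soon as the maps $g\mapsto gm_i$ are. Extension of scalars therefore preserves
continuity.

By definition, $\X^{\LT}_{K,d}(A)$ is the groupoid of \'etale
$(\varphi_q,\Gamma_K)$-modules of rank $d$ over $R$, and $\X^{\EG}_{K,d}(A)$ is
its counterpart over $R^{\EG}$. The value of either stack on a $p$-adically
complete $\cO$-algebra is the limit of its values on the quotients by powers of
$p$, so we need only consider $A$ as above.

\section{Descent of \texorpdfstring{$\varphi_q$}{phi}-modules and of
\texorpdfstring{$(\varphi_q,G_K)$}{(phi,G)}-modules}\label{descent section}

\subsection{Descent of \texorpdfstring{$\varphi_q$}{phi}-modules}
For $s\in S$, put $v(s)=\sup\{\nu\in\mathbf{Z}: s\in t^\nu S^+\}$. Then
\[
v(s+s')\geq\min(v(s),v(s')),\quad v(ss')\geq v(s)+v(s'),\quad
v(\varphi_q s)\geq q\,v(s).
\]
If $P$ is a finite projective $S$-module with dual basis $(m_i,\lambda_i)$, put
$v(x)=\min_iv(\lambda_i(x))$ for $x\in P$. This function defines the topology of
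$P$, which is separated and complete. For matrices we use the standard basis.
The following is the estimate on which the proof rests.

\begin{lem}\label{contraction}
Let $\psi$ be a $\varphi_q$-semilinear endomorphism of $P$. Let $c\geq0$ be an
integer with $v(\psi m_i)\geq-c$ for all $i$, and put $B=\{x\in P:v(x)>c\}$.
Then $v(\psi x)\geq v(x)+1$ for $x\in B$. Consequently, $1-\psi$ is bijective on
$B$ and on every closed $\psi$-stable subgroup of $B$.
\end{lem}

\begin{proof}
From $\psi x=\sum\varphi_q(\lambda_i(x))\,\psi m_i$ we get
$v(\psi x)\geq q\,v(x)-c$, which is at least $v(x)+1$ on $B$. The inverse of
$1-\psi$ is $\sum_{\nu\geq0}\psi^\nu$.
\end{proof}

We denote extension of scalars to $S$ by a subscript $S$.

\begin{lem}\label{quotient}
If $N$ is an \'etale $\varphi_q$-module over $R^{\sep}$, then $\varphi_q-1$ is
bijective on $N_S/N$.
\end{lem}

\begin{proof}
Choose a dual basis $(m_i,\lambda_i)$ of $N$, and let $B\subset N_S$ be as in
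Lemma \ref{contraction} for $\psi=\varphi_q$. The subgroups
\[
N_U=\{x\in N_S:\lambda_i(x)\in R_U\text{ for all }i\}
\]
have union $N$, and are closed by Lemma \ref{rings}(2). They are
$\varphi_q$-stable once $R_U$ contains all the $\lambda_i(\varphi_qm_j)$. Hence
$\varphi_q-1$ is bijective on $B$ and on $B\cap N=\bigcup_U(B\cap N_U)$. Since
$B$ is open and $N$ is dense by Lemma \ref{rings}(3), we have
$N_S/N=B/(B\cap N)$.
\end{proof}

\begin{prop}\label{phi descent}
The functor $N\mapsto N_S$ is an equivalence from \'etale $\varphi_q$-modules
over $R^{\sep}$ to \'etale $\varphi_q$-modules over $S$.
\end{prop}

\begin{proof}
Morphisms $N\to N'$ are the $\varphi_q$-invariants of the \'etale
$\varphi_q$-module $N^\vee\otimes N'$, and likewise over $S$. So the functor is
fully faithful by Lemma \ref{quotient}.

Let $P$ be an \'etale $\varphi_q$-module over $S$. Suppose first that $P$ has a
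basis $e=(e_1,\dots,e_r)$, and write $e=\varphi_q(e)Q$ with
$Q\in\mathrm{GL}_r(S)$. Fix $c\geq0$ with $v(Q^{-1})+v(Q)\geq-c$. By density,
there is $Q'\in\mathrm{M}_r(R^{\sep})$ with
\[
v(Q')\geq v(Q),\qquad v(Q^{-1}Q'-1)>c.
\]
Lemma \ref{contraction} applies, with this $c$, to the endomorphism
$\psi(X)=Q^{-1}\varphi_q(X)Q'$ of $\mathrm{M}_r(S)$. It gives a matrix $Y$ with
$v(Y)>c$ and $(1-\psi)Y=\psi(1)-1$. Then $X=1+Y$ is invertible and fixed by
$\psi$, so the basis $e'=eX$ satisfies $e'=\varphi_q(e')Q'$. The matrix
$Q'=\varphi_q(X)^{-1}QX$ is invertible over $S$, hence over $R^{\sep}$ by Lemma
\ref{rings}(4) applied to its determinant. Thus the $R^{\sep}$-span of $e'$ is
an \'etale $\varphi_q$-module $N$ with $N_S=P$.

In general, choose a module $P'$ with $P\oplus P'\cong S^r$. As
$P\cong\varphi_q^*P$, we have
\[
\varphi_q^*(P'\oplus S^r)\cong\varphi_q^*P'\oplus P\oplus P'
\cong\varphi_q^*(P'\oplus P)\oplus P'\cong S^r\oplus P'.
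\]
So $P'\oplus S^r$ can be made an \'etale $\varphi_q$-module, and $P$ is a direct
summand of the free \'etale $\varphi_q$-module $P\oplus(P'\oplus S^r)$. The
latter descends to $R^{\sep}$. By full faithfulness so does the projector onto
$P$, and its image is the required $N$.
\end{proof}

\subsection{Descent of the Galois action}

\begin{thm}\label{descent}
The functor $M\mapsto M_S$ is an equivalence from \'etale
$(\varphi_q,\Gamma_K)$-modules over $R$ to \'etale $(\varphi_q,G_K)$-modules
over $S$. It and its quasi-inverse preserve ranks, tensor products and short
exact sequences.
\end{thm}

\begin{proof}
By Proposition \ref{phi descent}, a morphism $M_S\to M'_S$ carries
$M\otimes_RR^{\sep}$ into $M'\otimes_RR^{\sep}$. Taking $H$-invariants, we see
that it carries $M$ into $M'$. This proves full faithfulness.

Let $P$ be an \'etale $(\varphi_q,G_K)$-module over $S$. By Proposition
\ref{phi descent}, $P=N_S$ for an \'etale $\varphi_q$-module $N$ over
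$R^{\sep}$. Each $g\in G_K$ defines a morphism of $\varphi_q$-modules
$(g^*N)_S=g^*P\to P$, which comes from a morphism $g^*N\to N$ by the same
proposition. So $N$ is $G_K$-stable.

We claim that $H$ acts on $N$ with open stabilizers. Let $m=(m_1,\dots,m_r)$
generate $N$. As $N$ is \'etale, $\varphi_q(m)$ also generates $N$, so
$m=\varphi_q(m)Q$ with $Q\in\mathrm{M}_r(R_U)$ for some $U$. The semilinear
endomorphism $\psi(x)=\varphi_q(x)Q$ of $P^r$ fixes $m$ and commutes with $U$.
It therefore fixes $gm-m$ for all $g\in U$. For $g$ close to $1$, continuity
puts $gm-m$ in the subgroup $B\subset P^r$ of Lemma \ref{contraction}, where
$\psi$ has no nonzero fixed point. Hence $m$ is fixed by an open subgroup of
$H$. The same holds for each element of $R^{\sep}$, and the claim follows.

Put $M=N^H$. For each $U$, the $R_U$-module $N^U$ has a semilinear action of
$H/U$, so $M\otimes_RR_U=N^U$ by descent along the finite Galois extension
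$R_U/R$. By the claim, the union over $U$ gives $M\otimes_RR^{\sep}=N$. As
$R^{\sep}$ is faithfully flat over $R$, the module $M$ is finite projective and
\'etale. By Lemma \ref{rings}(2), its topology is induced from $M_S=P$. So the
action of $\Gamma_K=G_K/H$ on $M$ is continuous, and the functor is essentially
surjective.

Compatibility with tensor products is clear, and ranks correspond because
$R\to S$ is injective. A short exact sequence of projective modules splits, so
it stays exact over $S$. Conversely, suppose that $0\to M'\to M\to M''\to0$
becomes exact over $S$. Then it is a complex and $M'\to M$ is injective. If $C$
is a nonzero finite $R$-module, then $C\otimes_RR^{\sep}$ has a nonzero cyclic
quotient, so $C_S\neq0$ by Lemma \ref{rings}(4). Apply this first to the
cokernel of $M\to M''$, which is thus a split surjection, and then to the
cokernel of $M'\to\ker(M\to M'')$. The sequence is therefore exact.
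\end{proof}

\begin{remark}
We have used only (N1)--(N3). So the theorem also holds with
$(\bA_K',G_{K_\infty},\widetilde\Gamma_K)$ in place of $(\bA_K,H,\Gamma_K)$, and
the target category is unchanged. The stack defined with the full group
$\widetilde\Gamma_K$, as in the introduction of \cite{Pha23}, is therefore
isomorphic to $\X^{\LT}_{K,d}$.
\end{remark}

\section{Applications to \texorpdfstring{$\X^{\LT}_{K,d}$}{the Lubin--Tate stack}}

\subsection{Comparison with the Emerton--Gee stack}
The ring $S^{\EG}$ is formed from $W(\cO_{\Cf})\otimes_{\Zp}A$, and we write
$\varphi_p$ for its Frobenius. Both tensor factors are $W(k)$-algebras, so
$S^{\EG,+}$ is an algebra over $W(k)\otimes_{\Zp}W(k)\cong W(k)^f$. The $f$
primitive idempotents of this ring are permuted cyclically by $\varphi_p$. They
are fixed by $G_K$, since $K\supseteq F$. Let $\epsilon_0$ be the one
corresponding to the multiplication map to $W(k)$, and put
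$\epsilon_j=\varphi_p^j(\epsilon_0)$. We have
\[
\epsilon_0\bigl(W(\cO_{\Cf})\otimes_{\Zp}A\bigr)=W(\cO_{\Cf})\otimes_{W(k)}A
=\tA^+\otimes_{\cO_F}A.
\]
Completing and inverting $[u]$ gives a $G_K$-equivariant identification of
topological rings $\epsilon_0S^{\EG}=S$, under which $\varphi_p^f=\varphi_q$.
The next lemma comes from the proof of \cite[Prop.~4.1]{Pha23}, and we include
its argument.

\begin{lem}\label{idempotents}
The functor $(P,\varphi_p)\mapsto(\epsilon_0P,\varphi_p^f)$ is an equivalence
from \'etale $(\varphi_p,G_K)$-modules over $S^{\EG}$ to \'etale
$(\varphi_q,G_K)$-modules over $S$. It and its quasi-inverse preserve ranks,
tensor products and short exact sequences.
\end{lem}

\begin{proof}
Write $P=\bigoplus_{j\in\mathbf{Z}/f}P_j$ with $P_j=\epsilon_jP$. An \'etale
Frobenius on $P$ commuting with $G_K$ amounts to $G_K$-equivariant isomorphisms
$\varphi_p^*P_j\to P_{j+1}$ for $0\leq j\leq f-1$. The first $f-1$ of them
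identify $P_j$ with $(\varphi_p^j)^*P_0$ for $j<f$, and the last then becomes an
isomorphism $\varphi_q^*P_0\to P_0$. Hence
$P_0\mapsto\bigoplus_{j=0}^{f-1}(\varphi_p^j)^*P_0$ is a quasi-inverse. Each
$\varphi_p^j\colon S\to\epsilon_jS^{\EG}$ is a $G_K$-equivariant isomorphism of
topological rings, so both functors preserve continuity and the listed
properties.
\end{proof}

\begin{cor}\label{stacks}
For every $A$, there is an equivalence $M\mapsto M^{\EG}$ from \'etale
$(\varphi_q,\Gamma_K)$-modules over $\bA_{K,A}$ to \'etale
$(\varphi_p,\Gamma_K^{\EG})$-modules over $\bA^{\EG}_{K,A}$. It is exact in both
directions, and is compatible with ranks, tensor products and base change in
$A$. In particular, $\X^{\LT}_{K,d}\cong\X^{\EG}_{K,d}$.
\end{cor}

\begin{proof}
Consider the functors $M\mapsto M\otimes_RS$ on the first category and
$M'\mapsto\epsilon_0(M'\otimes_{R^{\EG}}S^{\EG})$ on the second. By Theorem
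\ref{descent}, applied to each tower, and Lemma \ref{idempotents}, both are
equivalences onto the category of \'etale $(\varphi_q,G_K)$-modules over $S$,
with the stated properties. Both are extension of scalars along ring maps which
are natural in $A$. As $A$ varies, they are thus morphisms of fibered categories
which are equivalences on every fiber, and hence equivalences of fibered
categories.
\end{proof}

This completes the proof of Theorem \ref{main}. Let $\mathbf{F}$ be the residue
field of $\cO$. When speaking of Serre weights, we take $\cO$ to be large enough
in the sense of \cite{EG23}.

\begin{cor}\label{geometry}
The stack $\X^{\LT}_{K,d}$ is limit preserving and Ind-algebraic, and its
diagonal is affine and finitely presented. It is a Noetherian formal algebraic
stack. Its reduced substack is algebraic and finitely presented over
$\mathbf{F}$, with irreducible components labeled by Serre weights.
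\end{cor}

\begin{proof}
For $\X^{\EG}_{K,d}$ these statements are proved in
\cite[\S\S3.2--3.4, Cor.~5.5.18, Thm.~6.5.1]{EG23}. Apply Corollary
\ref{stacks}.
\end{proof}

\subsection{Comparison of Herr complexes}\label{herr section}
For an $A$-module $D$ with an operator $\varphi_q$, let $\Phi_q(D)$ be the
complex $[D\xrightarrow{\varphi_q-1}D]$ in degrees $0$ and $1$. Define $\Phi_p$
likewise. Fix a $\Zp$-basis $\gamma_1,\dots,\gamma_n$ of $\Gamma_K$. The
\emph{Herr complex} $\cC^\bullet(M)$ of an \'etale $(\varphi_q,\Gamma_K)$-module
$M$ is the Koszul complex of $\varphi_q-1,\gamma_1-1,\dots,\gamma_n-1$ on $M$.
It thus represents $\RG(\mathbf{Z}^n,\Phi_q(M))$, where
$\mathbf{Z}^n\subset\Gamma_K$ is the abstract group generated by the $\gamma_i$.

We shall express this complex in terms of $P=M_S$. Call an open $S^+$-submodule
$L\subset P$ \emph{small} if it is stable under $\varphi_q$ and $G_K$, and
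$\varphi_q^\nu x\to0$ for all $x\in L$. In that case $P/L$ is a discrete
$G_K$-module, and $\sum_\nu\varphi_q^\nu$ inverts $1-\varphi_q$ on every closed
$\varphi_q$-stable subgroup of $L$. Every neighborhood of $0$ contains a small
submodule. Indeed, take $B$ as in Lemma \ref{contraction} with $\psi=\varphi_q$
and $c$ large, and put $L=\bigcap_{g\in G_K}gB$. This is open, because $G_K$ is
compact and acts continuously.

\begin{lem}\label{discrete}
If $L\subset P$ is small, then
$\cC^\bullet(M)\cong\RG(G_K,\Phi_q(P/L))$ in the derived category of $A$.
\end{lem}

\begin{proof}
Put $N=M\otimes_RR^{\sep}$ and $\overline M=M/(M\cap L)$. Consider the following
square of complexes of discrete $H$-modules:
\[
\begin{CD}
\Phi_q(M) @>>> \Phi_q(N)\\
@VVV @VVV\\
\Phi_q(\overline M) @>>> \Phi_q(P/L).
\end{CD}
\]
The vertical maps are quasi-isomorphisms, because $\varphi_q-1$ is bijective on
the closed subgroups $M\cap L$ and $L$, and on $P/N$ by Lemma \ref{quotient}.
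The unramified extension $\bA_U/\bA_K$ has a normal basis, so $M\otimes_RR_U$ is
an induced $H/U$-module with invariants $M$. Passing to the limit gives
$\RG(H,N)=M$. By the square, the map
$\Phi_q(\overline M)\to\RG(H,\Phi_q(P/L))$ is therefore an isomorphism.

The bottom row consists of discrete $G_K$-modules, so we can form
\begin{multline*}
\RG(\mathbf{Z}^n,\Phi_q(M))\longrightarrow\RG(\mathbf{Z}^n,\Phi_q(\overline M))\\
\xleftarrow{\ \mathrm{res}\ }\RG(\Gamma_K,\Phi_q(\overline M))
\xrightarrow{\ \mathrm{inf}\ }\RG(G_K,\Phi_q(P/L)).
\end{multline*}
The first map is an isomorphism by the above, and so is the third by
Hochschild--Serre. For the second, recall that $\Zp^{\,n}$ and $\mathbf{Z}^n$
have the same cohomology on any discrete $p$-power torsion $\Zp^{\,n}$-module.
For $n=1$ both give the kernel and cokernel of $\gamma_1-1$, and the general
case follows by induction and Hochschild--Serre.
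\end{proof}

For an $A$-algebra $A'$, write $M_{A'}=M\otimes_{\bA_{K,A}}\bA_{K,A'}$.

\begin{thm}\label{herr}
There is an isomorphism $\cC^\bullet(M)\cong\cC^\bullet(M^{\EG})$ in the derived
category of $A$. For any $A$-algebra $A'$, these isomorphisms identify the map
$\cC^\bullet(M)\otimes_A^{\mathbf{L}}A'\to\cC^\bullet(M_{A'})$ with its
counterpart for $M^{\EG}$.
\end{thm}

\begin{proof}
Put $P^{\EG}=M^{\EG}\otimes_{R^{\EG}}S^{\EG}$, so that $P=\epsilon_0P^{\EG}$.
Choose a small submodule $L^{\EG}\subset P^{\EG}$. Then $L=\epsilon_0L^{\EG}$ is
small in $P$. Put $D=P^{\EG}/L^{\EG}$ and $D_j=\epsilon_jD$, so that $D_0=P/L$.
Define a $G_K$-equivariant map of complexes
\[
\Phi_q(D_0)\longrightarrow\Phi_p(D)
\]
by $1+\varphi_p+\dots+\varphi_p^{f-1}$ in degree $0$ and by the inclusion in
degree $1$. In each degree it is injective, and $D_1\oplus\dots\oplus D_{f-1}$
is a complement to its image. On the cokernel the differential is
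\[
(x_1,\dots,x_{f-1})\longmapsto
(-x_1,\ \varphi_px_1-x_2,\ \dots,\ \varphi_px_{f-2}-x_{f-1}),
\]
which is bijective. So our map is a quasi-isomorphism. Lemma \ref{discrete},
applied to each tower, now gives the first assertion.

All the maps used are natural in the triple $(A,M,L^{\EG})$. In particular, the
isomorphism is unchanged when $L^{\EG}$ shrinks, so it does not depend on
$L^{\EG}$. Given $A'$, choose a small submodule over $A'$ first, and then choose
$L^{\EG}$ inside its preimage. Naturality gives the second assertion.
\end{proof}

\begin{cor}\label{perfect}
Suppose that $A$ is of finite type over $\cO$. Then $\cC^\bullet(M)$ is perfect
over $A$, of tor-amplitude in $[0,2]$, and
$\cC^\bullet(M)\otimes_A^{\mathbf{L}}A'\to\cC^\bullet(M_{A'})$ is an isomorphism
for every $A$-algebra $A'$ of finite type.
\end{cor}

\begin{proof}
For $M^{\EG}$ this is \cite[Thm.~5.1.22, Cor.~5.1.25]{EG23}. Apply Theorem
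\ref{herr}.
\end{proof}

\end{document}
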